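\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\overline{\mathbb{R}}{}^n}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Omitted Cross-Ratio Condition for Quasiconformality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a homeomorphism between domains in $\R^n$, $n\ge2$, is quasiconformal if it never takes one given non-real cross-ratio to another given one. In the plane we find the best bound for its dilatation.
\end{abstract}

\maketitle

\section{Introduction}

A recurring question in the theory of quasiconformal mappings is how little one needs to know about a homeomorphism in order to conclude that it is quasiconformal. The classical answers can be found in \cite{Ahlfors}, \cite{Hubbard} and \cite{Vaisala}, and they take the form of distortion inequalities. In this paper we show that no inequality is needed. As in the theorems of Picard and Montel, it is enough that a value be omitted. We work with the metric definition.

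\begin{definition}\label{def:metric}
Let $f:U\to V$ be a homeomorphism between domains in $\R^n$, $n\ge2$, and put
$$H_f(x)=\limsup_{r\to0}\frac{\max\{|f(x')-f(x)|:|x'-x|=r\}}{\min\{|f(x')-f(x)|:|x'-x|=r\}}.$$
We call $f$ quasiconformal if $H_f$ is bounded on $U$, and $K$-quasiconformal if in addition $H_f\le K$ almost everywhere.
\end{definition}

Hubbard \cite{Hubbard} asked whether a plane homeomorphism is quasiconformal when the images of the vertices of every equilateral triangle have bounded skew, that is, comparable mutual distances. Aramayona and Ha\"issinsky \cite{AH} proved this for skew close to $1$, and Ackermann, Ha\"issinsky and Hinkkanen \cite{AHH} proved it in general. Ackermann and Fletcher \cite{AF} obtained a version for hyperbolic triangles. Thus a single shape can serve as a test for quasiconformality.

There is a parallel line of work on quadruples and their cross-ratios
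\begin{equation}\label{eq:cr}
[a,b,c,d]=\frac{(c-a)(b-d)}{(b-a)(c-d)}.
\end{equation}
By a theorem of Teichm\"uller, an orientation-preserving $K$-quasiconformal mapping of the Riemann sphere moves every cross-ratio by at most $\log K$ in the hyperbolic metric of $\C\setminus\{0,1\}$; see \cite{Ahlfors}. In the opposite direction, Kobayashi \cite{Kobayashi} and Aseev and Kergylova \cite{AK} characterized M\"obius transformations by the preservation of one cross-ratio, and Aseev \cite{Aseev13} showed that a homeomorphism which changes one cross-ratio only slightly is quasiconformal.

In each of these criteria the image of the test configuration is confined to a compact set of non-degenerate shapes. We allow it to have every shape but one.

Put $\Lambda_2=\C\setminus\R$, and let $\Lambda_n$ be the open upper half-plane when $n\ge3$. For $n\ge3$, any four distinct points of $\Sph=\R^n\cup\{\infty\}$ can be moved into $\C$ by a M\"obius transformation. This defines \eqref{eq:cr} up to complex conjugation, and we choose the value with non-negative imaginary part. In every dimension, $\Lambda_n$ is the set of cross-ratios of the quadruples that do not lie on a circle or a line.

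\begin{definition}
A homeomorphism $f:U\to V$ omits the pair $(\lambda,\mu)$ if there are no distinct points $a,b,c,d\in U$ such that
$$[a,b,c,d]=\lambda\quad\text{and}\quad[f(a),f(b),f(c),f(d)]=\mu.$$
\end{definition}

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $\lambda,\mu\in\Lambda_n$. There is a constant $H=H(n,\lambda,\mu)$ such that every homeomorphism $f$ between domains in $\R^n$ which omits $(\lambda,\mu)$ satisfies $H_f\le H$ everywhere. In particular, $f$ is quasiconformal.
\end{theorem}

Equivalently, a homeomorphism that is not quasiconformal takes every non-real cross-ratio exactly to every non-real cross-ratio. No differentiability or absolute continuity is assumed.

The constant $H$ comes from a compactness argument. Our second result gives an explicit bound for the dilatation, which does not depend on the dimension. For $z\in\C$ write $z^+=|z|+\Re z$. Call two triangles $(p_1,p_2,p_3)$ and $(q_1,q_2,q_3)$ in $\C$ \emph{$K$-related} if
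$$\Im p_j=\Im q_j\quad\text{and}\quad K^{-1}(p_j-p_l)^+\le(q_j-q_l)^+\le K(p_j-p_l)^+\qquad\text{for all }j,l.$$
Let $K(\lambda,\mu)$ be the infimum of those $K\ge1$ for which there are $K$-related triangles with
$$\frac{p_3-p_1}{p_2-p_1}=\lambda,\qquad\frac{q_3-q_1}{q_2-q_1}=\mu.$$
The first triangle determines the second up to a horizontal translation, so this is a minimization over the single angle $\arg(p_2-p_1)$.

\begin{theorem}\label{thm:sharp}
Let $f$ be as in Theorem \ref{thm:main}, and suppose that $f$ preserves orientation if $n=2$. Then $f$ is $K(\lambda,\mu)$-quasiconformal. For $n=2$ this bound is best possible: every orientation-preserving affine mapping with dilatation less than $K(\lambda,\mu)$ omits $(\lambda,\mu)$.
\end{theorem}

For example, $K(\lambda,\lambda)=1$ and $K(e^{i\pi/3},e^{-i\pi/3})=7+4\sqrt3$. On the sphere we obtain the following.

\begin{corollary}\label{cor:sphere}
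Let $f$ be an orientation-preserving homeomorphism of $\Sph$, $n\ge2$.
\begin{enumerate}
\item The mapping $f$ is quasiconformal if and only if it omits some pair in $\Lambda_n\times\Lambda_n$.
\item For every $\lambda\in\Lambda_n$ there is a quadruple with cross-ratio $\lambda$ whose image has cross-ratio $\lambda$.
\end{enumerate}
\end{corollary}

Real cross-ratios cannot be admitted without restriction. The component of $\R\setminus\{0,1\}$ containing a real cross-ratio records which of the four points are opposite on their circle or line. Hence every affine mapping omits $(\lambda,\mu)$ if $\lambda$ and $\mu$ lie in different components. We do not settle the other cases in which $\lambda$ or $\mu$ is real.

Nor can quadruples be replaced by triangles, since no orientation-preserving affine mapping of the plane reverses the orientation of a triangle. Our method does, however, extend the skew criterion of \cite{AHH} to every triangle and every dimension, with a one-sided hypothesis. This is Theorem \ref{thm:triangle} in Section \ref{sec:triangle}.

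\section{Proof of the Main Theorem}

The following notation and conventions are used throughout.
\begin{enumerate}
\item $B(x,r)$ is an open ball, and $\langle\cdot,\cdot\rangle$ is the real inner product. A set is \emph{nontrivial} if it has at least two points. A subset of $\R^n$ is \emph{proper} if it is not $\R^n$. A \emph{perfect} set is non-empty, closed, and without isolated points.
\item The \emph{shape} of a triangle is $[a,b,c]=[a,b,c,\infty]$; in $\C$ it equals $(c-a)/(b-a)$. The cross-ratio is continuous on quadruples of distinct points of $\Sph$, and $[a,b,c,d]=[b,a,d,c]$. M\"obius transformations are taken to preserve orientation. We identify $2$-planes with $\C$ by isometries, using the identity if $n=2$.
\item Subsets $E_k$ of a separable metric space \emph{converge} to $E$ if every point of $E$ is a limit of points $x_k\in E_k$, and every limit of such points along a subsequence belongs to $E$. This is Kuratowski convergence. Limits are closed, and every sequence has a convergent subsequence. On the closed subsets of a Euclidean space this convergence is metrizable. See \cite[Chapter 5]{Beer}.
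\item The \emph{fibers} of $Z\subset\R^n\times\R^n$ are $Z_x=\{y:(x,y)\in Z\}$ and $Z^y=\{x:(x,y)\in Z\}$.
\item For homeomorphisms $f_k:U_k\to V_k$ between domains in $\R^n$, we write $f_k\to Z$ if every compact subset of $\R^n$ lies in $U_k\cap V_k$ for large $k$ and the graphs of $f_k$ converge to $Z$ in $\R^n\times\R^n$. The inverses then converge to $Z$ with its factors exchanged. If $Z_x$ is empty for all $x$ in a compact set, then $f_k\to\infty$ uniformly on that set.
\end{enumerate}

The hypothesis of Theorem \ref{thm:main} need not survive a passage to the limit. So we use limits only to locate a family of quadruples, and then solve the two cross-ratio equations for the mappings themselves by a degree argument. The first ingredient says that when quasiconformality fails, it fails in a very simple way under suitable magnification.

\begin{proposition}\label{prop:product}
Let $\mathcal F$ be a family of homeomorphisms between domains in $\R^n$, $n\ge2$, invariant under pre- and post-composition with the maps $x\mapsto tx+v$, $t>0$, $v\in\R^n$. If the functions $H_f$, $f\in\mathcal F$, have no common bound, then there are $f_k\in\mathcal F$ with $f_k\to F\times C$, where $F$ and $C$ are perfect subsets of $\R^n$, at least one of which is proper.
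\end{proposition}

Suppose that $C$ is proper. A point outside $C$ can then be moved freely in the target while its preimage stays near $\infty$, and this solves the equation in the target. If $F$ is proper too, the equation in the domain is solved in the same way. The hard case is $F=\R^n$, where a small displacement of any point may cause a large displacement of its image. The second ingredient deals with this case.

\begin{proposition}\label{prop:triangles}
Let $\lambda\in\Lambda_n$, and suppose that $f_k\to\R^n\times C$ with $C\ne\emptyset$. After passing to a subsequence, there are an open ball $O$ meeting $C$, a number $\eta>0$, and a compact set $\mathcal T$ of triples of distinct points of $\R^n$ with the following property. For any $y_1,y_2,y_3\in C\cap O$, distinct or not, there are continuous maps $(a_k,b_k,c_k):X\to\mathcal T$, defined on $X=[0,1]^3$ for large $k$, such that
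\begin{enumerate}
\item[(A)] $f_k\circ a_k\to y_1$, $f_k\circ b_k\to y_2$ and $f_k\circ c_k\to y_3$ uniformly on $X$;
\item[(B)] every continuous function $X\to\C$ which differs from $[a_k,b_k,c_k]$ by at most $\eta$ takes the value $\lambda$.
\end{enumerate}
\end{proposition}

These propositions are proved in Sections \ref{sec:product} and \ref{sec:paths}. To deduce the theorem from them we need one elementary lemma.

\begin{lemma}\label{lem:escape}
Let $E$ be a proper perfect subset of $\R^n$, and let $\nu\in\Lambda_n$.
\begin{enumerate}
\item There are $a,b\in E$ and $c\in\R^n\setminus E$ with $[a,b,c]=\nu$.
\item If an open ball $O$ meets $E$, there are $y_1,y_2,y_3\in E\cap O$ and $y_4\in\R^n\setminus E$ with $[y_1,y_2,y_3,y_4]=\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\in E$ lie on the boundary of an open ball $B$ disjoint from $E$, and let $q\in E\cup\{\infty\}$, $q\ne p$. We claim that there are $b\in E$ and $c\notin E$, arbitrarily close to $p$, with $[p,b,c,q]=\nu$.

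After a M\"obius transformation, $p=0$, $q=\infty$, and $B$ is a ball or a half-space with inner unit normal $e$ at $0$. Take a small $z\in E\setminus\{0\}$, and identify a $2$-dimensional subspace containing $z$ and $e$ linearly with $\C$. Since $\nu$ is not real, $\nu/|\nu|$ has order at least three, possibly infinite. Hence there is $m=m(\nu)$ such that one of $z,\nu z,\dots,\nu^mz$ makes an angle of at most $5\pi/12$ with $e$. If $z$ is small enough, that point lies in $B$. Let $j\ge1$ be the first index with $\nu^jz\notin E$. Then $b=\nu^{j-1}z$ and $c=\nu^jz$ prove the claim.

For (1), let $p$ be a point of $E$ nearest to some point outside $E$, and take $q=\infty$.

For (2), suppose first that $O\not\subset E$. Then $O$ contains a boundary point of $E$, so $p$ can be chosen in $O$. Take any other point $q\in E\cap O$. The quadruple $(b,p,q,c)$ is as required. If $O\subset E$, take any $y_4\notin E$, move it to $\infty$, and choose a triangle of shape $\nu$ in the image of $O$.
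\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that there is no such $H$. By Proposition \ref{prop:product}, there are homeomorphisms $f_k\to F\times C$ which omit $(\lambda,\mu)$, with $F$ and $C$ perfect and one of them proper. The inverses omit $(\mu,\lambda)$, so we may assume that $C$ is proper.

We first find points $y_1,y_2,y_3\in\Sph$ and $y_4\in\R^n\setminus C$ with
$$[y_1,y_2,y_3,y_4]=\mu,$$
together with continuous maps $(a_k,b_k,c_k)$ from a compact space $X$ into a fixed compact set of triples of distinct points of $\R^n$, such that (A) holds in the spherical metric and (B) holds for some $\eta>0$.

\medskip
{\bf Case 1: $F=\R^n$.} Take the subsequence and the ball $O$ from Proposition \ref{prop:triangles}. Apply Lemma \ref{lem:escape}(2) to $C$, $O$ and $\mu$ to get the points $y_j$. The proposition then supplies the maps.

\medskip
{\bf Case 2: $F$ is proper.} By Lemma \ref{lem:escape}(1) there are $a,b\in F$ and $c\notin F$ with $[a,b,c]=\lambda$, and there are $y_1,y_2\in C$ and $y_4\notin C$ with $[y_2,y_1,y_4,\infty]=\mu$. Put $y_3=\infty$, so that $[y_1,y_2,y_3,y_4]=\mu$. Since $(a,y_1)$ and $(b,y_2)$ belong to $F\times C$, there are points $a_k\to a$ and $b_k\to b$ with $f_k(a_k)\to y_1$ and $f_k(b_k)\to y_2$.

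Let $X$ be a closed disk centered at $c$ in the plane of $a,b,c$, disjoint from $F$ and from the line through $a$ and $b$. Regard $a_k$ and $b_k$ as constant maps on $X$, and put $c_k(x)=x$. Then (A) holds, because $f_k\to\infty$ uniformly on $X$. The function $x\mapsto[a,b,x]$ maps $X$ homeomorphically onto a disk centered at $\lambda$, of radius $2\eta$, say. By Brouwer's fixed point theorem, every continuous function within $2\eta$ of it takes the value $\lambda$. This gives (B) for large $k$.

\medskip
We finish both cases together. The M\"obius group acts smoothly and transitively on triples of distinct points, so its orbit maps have local sections. Thus, by (A), for large $k$ there are M\"obius transformations $M_{k,x}$, continuous in $x\in X$ and tending uniformly to the identity, which take $(y_1,y_2,y_3)$ to the image of $(a_k(x),b_k(x),c_k(x))$ under $f_k$. For large $k$ we may define the continuous map
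$$d_k(x)=f_k^{-1}(M_{k,x}(y_4)).$$
By construction,
$$[f_k(a_k),f_k(b_k),f_k(c_k),f_k(d_k)]=\mu\quad\text{everywhere on }X.$$
Since $y_4\notin C$, we have $f_k^{-1}\to\infty$ uniformly near $y_4$. Hence $d_k\to\infty$ uniformly, and so
$$[a_k,b_k,c_k,d_k]-[a_k,b_k,c_k]\to0\quad\text{uniformly on }X.$$
By (B), for large $k$ we have $[a_k,b_k,c_k,d_k]=\lambda$ at some point of $X$. This contradicts the assumption that $f_k$ omits $(\lambda,\mu)$.
\end{proof}

\section{Construction of a Product Limit}\label{sec:product}

Proposition \ref{prop:product} rests on two lemmas. Both remain true when the two factors of $\R^n\times\R^n$ are exchanged.

\begin{lemma}\label{lem:fibers}
Let $f_k\to Z$ and $(x,y)\in Z$. Suppose that along a subsequence there are $x_k'\to x$ with $|f_k(x_k')-y|\ge r>0$. Then $Z_x$ meets $\partial B(y,\rho)$ for every $\rho\in(0,r)$. In particular:
\begin{enumerate}
\item every nontrivial fiber of $Z$ is perfect;
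\item if $Z_x\ne\emptyset$ and $x$ is a limit of points with empty fibers, then $Z_x$ is nontrivial.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $x_k\to x$ with $f_k(x_k)\to y$. For large $k$ in the subsequence, the image of the segment $[x_k,x_k']$ meets $\partial B(y,\rho)$. Any limit of such intersection points lies in $Z_x$. For (1), choose $x_k'$ with $f_k(x_k')$ tending to a second point of $Z_x$. For (2), a diagonal choice gives $x_k'\to x$ with $f_k(x_k')\to\infty$.
\end{proof}

By a \emph{blow-up} of a closed set $Z\subset\R^n\times\R^n$ we mean a limit of images of $Z$ under maps $(x,y)\mapsto(tx+v,t'y+v')$ with $t,t'>0$.

\begin{lemma}\label{lem:zoom}
Let $Z\subset\R^n\times\R^n$ be closed and let $D\subset\R^n$ be perfect. Suppose that $Z_x$ is nontrivial for all $x\in D$ and proper for some $x\in D$. Then there are a blow-up $Z'$ of $Z$ and nontrivial closed sets $D'$ and $C$, with $C$ proper, such that
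$$D'\times C\subset Z'\subset\R^n\times C.$$
If $Z\subset D\times\R^n$, then moreover $Z'=D'\times C$.
\end{lemma}

\begin{proof}
The points of $D$ with proper fibers form a non-empty relatively open set. For each closed ball $B$ with rational center and radius, the set $\{x\in D:Z_x\cap B\ne\emptyset\}$ is closed, so its boundary relative to $D$ is nowhere dense in $D$. By Baire's theorem there is $x_0\in D$, lying on none of these boundaries, such that $C=Z_{x_0}$ is proper. By the choice of $x_0$,
\begin{equation}\label{eq:fort}
\operatorname{dist}(y,Z_x)\to0\quad\text{as }x\to x_0\text{ in }D,\quad\text{for every }y\in C.
\end{equation}
Take $x_j\to x_0$ in $D\setminus\{x_0\}$, and put $S_j(x)=(x-x_0)/|x_j-x_0|$. Along a subsequence, $S_j(D)\to D'$ and $(S_j\times\mathrm{id})(Z)\to Z'$. The set $D'$ contains $0$ and a unit vector. We have $Z'\subset\R^n\times C$ because $Z$ is closed, and $D'\times C\subset Z'$ by \eqref{eq:fort}. If $Z\subset D\times\R^n$, then also $Z'\subset D'\times\R^n$.
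\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:product}]
Let $\mathcal G$ consist of all $Z$ such that $f_k\to Z$ for some sequence in $\mathcal F$. By the invariance of $\mathcal F$ and a diagonal argument, $\mathcal G$ contains all blow-ups of its members.

\medskip
{\bf Step 1: Some member of $\mathcal G$ other than $\R^n\times\R^n$ has nontrivial fibers over all points of a perfect set.}

Since the functions $H_f$ have no common bound, rescaling at suitable points and sufficiently small radii gives maps $f_k:U_k\to V_k$ in $\mathcal F$ with $B(0,k)\subset U_k\cap V_k$ and
$$f_k(0)=0,\qquad\max_{|x|=1}|f_k(x)|=1,\qquad\min_{|x|=1}|f_k(x)|<1/k.$$
Pass to a subsequence with $f_k\to Z$. Since $f_k$ is open, $|f_k|$ has no local maximum. Hence $|f_k|\le1$ on the unit ball, and $Z\ne\R^n\times\R^n$. The fiber $E=Z^0$ contains $0$ and a unit vector, so it is perfect by Lemma \ref{lem:fibers}.

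Suppose that $E=\R^n$. For each $R>1$ and large $k$, the maximum of $|f_k|$ on $\partial B(0,R)$ is at least $1$. Apply Lemma \ref{lem:fibers} with $y=0$ at a limit of points where this maximum is attained. It shows that the closed set
$$D=\{x:Z_x\cap\partial B(0,1/2)\ne\emptyset\}$$
meets $\partial B(0,R)$. Thus $D$ is uncountable. The fibers over $D$ also contain $0$, so they are nontrivial.

Suppose instead that $E$ is proper. Replace $Z$ by a subsequential limit of the sets $\{(x,jy):(x,y)\in Z\}$ as $j\to\infty$. The new set satisfies
$$E\times\{0\}\subset Z\subset E\times\R^n.$$
By Lemma \ref{lem:fibers}(2), its fibers over $D=\partial E$ are nontrivial. This set $D$ is also uncountable. Indeed, either $D=E$, or $E$ has an interior point. In the latter case, since $n\ge2$, uncountably many disjoint parallel segments join $E$ to its complement.

In both cases the uncountable closed set $D$ contains a perfect set, which we again call $D$.

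\medskip
{\bf Step 2: At most two further blow-ups give a product.}

If $Z_x=\R^n$ for all $x\in D$, then every fiber $Z^y$ contains $D$, and at least one of these fibers is proper. In that case we exchange the factors and replace $D$ by $\R^n$. The conclusion we seek is symmetric in the factors, so we may assume that Lemma \ref{lem:zoom} applies. We obtain $Z'\in\mathcal G$ with
$$D'\times C\subset Z'\subset\R^n\times C.$$
The proper set $C$ is a nontrivial fiber of $Z'$, so it is perfect.

If $Z'=\R^n\times C$, we are done. Otherwise the fibers $(Z')^y$, $y\in C$, are all nontrivial and one of them is proper. Apply Lemma \ref{lem:zoom} to $Z'$, with the factors exchanged and with $C$ in the role of $D$. Its last assertion gives a member of $\mathcal G$ which is a product of two nontrivial sets, one of them proper. Both sets are fibers of this member, so both are perfect.
\end{proof}

\section{Proof of Proposition \ref{prop:triangles}}\label{sec:paths}

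The idea is to move the vertices of a large triangle along three paths on which $f_k$ is almost constant. To first order, the shape of the triangle is a linear function of the three displacements. We will know the traces of the paths approximately, but nothing about the order in which their points are visited. The following lemma shows that this is enough, provided that the three traces are nearly the same.

\begin{lemma}\label{lem:three}
Let $\kappa_1,\kappa_2,\kappa_3\in\C$ satisfy $\kappa_1+\kappa_2+\kappa_3=0$ and span $\C$ over $\R$. Let $E\subset\C$ be compact and nontrivial. Then there are $\delta>0$ and sets $E_1,E_2,E_3\subset\C$, each equal to $E$ or to a single point, with the following property. If $\gamma_j:[0,1]\to\C$ are paths whose traces are within Hausdorff distance $\delta$ of $E_j$, then every continuous $\Phi:[0,1]^3\to\C$ such that
$$\Big|\Phi(s_1,s_2,s_3)-\sum_{j=1}^3\kappa_j\gamma_j(s_j)\Big|\le\delta$$
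has a zero.
\end{lemma}

\begin{proof}
It suffices to find a loop in the cube, made of consecutive arcs $\ell_0,\dots,\ell_{N-1}$, and real numbers $\varphi_0,\dots,\varphi_N$, such that
\begin{equation}\label{eq:wind}
\langle\Phi,e^{i\varphi_m}\rangle>0\text{ on }\ell_m,\qquad|\varphi_{m+1}-\varphi_m|<\pi,\qquad\varphi_N=\varphi_0\pm2\pi.
\end{equation}
Indeed, on $\ell_m$ take the branch of $\arg\Phi$ within $\pi/2$ of $\varphi_m$. Consecutive branches differ by less than $2\pi$ at their common point, so they agree there. Hence $\Phi$ has winding number $\pm1$ about $0$ along the loop, and it must vanish somewhere in the cube.

The numbers $\kappa_j$ are the sides of a non-degenerate triangle. Let $\theta\le\pi/3$ be its smallest angle. For $p\in E$, let $W(p)$ be the closed convex cone of all $\xi\in\C$ such that $\langle x-p,\xi\rangle\le0$ for every $x\in E$. Since $E$ is nontrivial, this cone lies in a half-plane.

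\medskip
{\bf Case 1: No cone $W(p)$ contains a sector of angle greater than $\theta$.}

Take $E_1=E_2=E_3=E$, and put $h_j(\xi)=\max_{x\in E}\langle\kappa_jx,\xi\rangle$. For $|\xi|=1$ and $\{j,k,l\}=\{1,2,3\}$ we have
\begin{equation}\label{eq:subadd}
h_l(-\xi)=\max_{x\in E}\big(\langle x,\bar\kappa_j\xi\rangle+\langle x,\bar\kappa_k\xi\rangle\big)<h_j(\xi)+h_k(\xi).
\end{equation}
To see that the inequality is strict, note that equality would place $\bar\kappa_j\xi$ and $\bar\kappa_k\xi$ in a single cone $W(p)$. But the angle between these vectors is an exterior angle of the triangle, so it lies in $[2\theta,\pi)$. By compactness, the two sides of \eqref{eq:subadd} differ by at least some fixed $\epsilon>0$.

Let $\varphi_m=2\pi m/N$ and $\xi_m=e^{i\varphi_m}$. Choose $s^m\in[0,1]^3$, with $s^N=s^0$, such that $\gamma_j(s^m_j)$ is within $\delta$ of a point of $E$ at which $h_j(\xi_m)$ is attained. Let $\ell_m$ go from $s^m$ to $s^{m+1}$ by changing one coordinate at a time. While the coordinate $s_l$ is changing, each of the other two has its value from $s^m$ or from $s^{m+1}$. Therefore
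$$\langle\Phi,\xi_m\rangle\ge h_j(\xi_m)+h_k(\xi_m)-h_l(-\xi_m)-O(\delta+1/N)\ge\epsilon-O(\delta+1/N),$$
with constants depending only on $E$ and the $\kappa_j$. This gives \eqref{eq:wind} when $N$ is large and $\delta$ is small.

\medskip
{\bf Case 2: Some cone $W(p)$ is a sector of angle $\psi\in(\theta,\pi]$.}

Renumber so that $\arg(-\kappa_2/\kappa_1)=\theta$. The functions
$$g_1(\beta)=\max_{x\in E}\langle\kappa_1(x-p),e^{i\beta}\rangle,\qquad g_2(\beta)=\max_{x\in E}\langle-\kappa_2(x-p),e^{i\beta}\rangle$$
are non-negative. For some $\alpha$, their zero sets modulo $2\pi$ are $[\alpha,\alpha+\psi]$ and $[\alpha+\theta,\alpha+\psi+\theta]$, respectively. Consider the strictly increasing sequence
$$(\beta_0,\dots,\beta_4)=(\alpha,\ \alpha+\theta,\ \alpha+\psi,\ \alpha+\psi+\theta,\ \alpha+2\pi).$$
The difference $g_1-g_2$ is negative at $\beta_0$, zero at $\beta_1$ and $\beta_2$, and positive at $\beta_3$. Let $v$ be a sufficiently small positive multiple of $e^{i\beta_1}-e^{i\beta_2}$. Then
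$$g(\beta)=g_1(\beta)-g_2(\beta)+\langle v,e^{i\beta}\rangle$$
has the signs $-,+,-,+$ at $\beta_0,\beta_1,\beta_2,\beta_3$.

Take $E_1=E_2=E$ and $E_3=\{p+v/\kappa_3\}$. Since the $\kappa_j$ add up to zero,
$$\Phi(s)=\kappa_1(\gamma_1(s_1)-p)+\kappa_2(\gamma_2(s_2)-p)+v+O(\delta).$$
For $m=1,3$, choose $r_m\in[0,1]$ so that $\gamma_1(r_m)$ is within $\delta$ of a point at which $g_1(\beta_m)$ is attained. For $m=0,2$, do the same with $\gamma_2$ and $g_2$. If $\delta$ is small, then
\begin{align*}
\langle\Phi,e^{i\beta_m}\rangle&\ge g(\beta_m)-O(\delta)>0\quad\text{whenever }s_1=r_m,\ m=1,3,\\
\langle\Phi,e^{i\beta_m}\rangle&\le g(\beta_m)+O(\delta)<0\quad\text{whenever }s_2=r_m,\ m=0,2.
\end{align*}
Let $\ell_0,\dots,\ell_3$ be the consecutive sides of the rectangle in the face $s_3=0$ which lie on the lines $s_2=r_0$, $s_1=r_1$, $s_2=r_2$ and $s_1=r_3$. Then \eqref{eq:wind} holds with $N=4$ and $\varphi_m=\beta_m+(1-m)\pi$.
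\end{proof}

To find three paths with nearly the same trace up to translation, we use Gallai's theorem \cite[Chapter 2]{GRS}: \emph{if $S$ is a finite subset of an additive subgroup $G$ of $\R^n$, and $G$ is colored with finitely many colors, then $x+tS$ is monochromatic for some $x\in G$ and some positive integer $t$.} Applying this to $mS$, we may require that $t\ge m$.

\begin{proof}[Proof of Proposition \ref{prop:triangles}]
We construct the paths in Step 1, match them in Step 2, and apply Lemma \ref{lem:three} in Step 3. Let $e_1,\dots,e_n$ be the standard basis.

\medskip
{\bf Step 1: Paths on which $f_k$ is almost constant.}

Let $\mathcal P_k$ be the collection of traces of paths in the graph of $f_k$. It is a subset of the space of non-empty compact subsets of $\R^n\times\R^n$, which is separable in the Hausdorff metric. Pass to a subsequence for which $\mathcal P_k$ converges to some $\mathcal P$.

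Let $\mathcal K$ be the compact space of all compact subsets of $\overline{B(0,1)}\subset\R^n$ which contain $0$ and a unit vector. Say that $A\in\mathcal K$ \emph{occurs at} $(x,y)$ if $(x+A)\times\{y\}\in\mathcal P$. This is a closed condition on $(A,x,y)$. It means that there are paths $\Gamma_k$ in $U_k$ whose traces tend to $x+A$ in the Hausdorff metric, with $f_k\circ\Gamma_k\to y$ uniformly.

Some member of $\mathcal K$ occurs at each $(x,y)\in\R^n\times C$. To see this, choose $x_k\to x$ and $x_k'\to x+2e_1$ such that both $f_k(x_k)$ and $f_k(x_k')$ tend to $y$. For large $k$, the segment between these two images lies in $V_k$. Follow its preimage from $x_k$ until it first reaches $\partial B(x,1)$. A subsequence of the resulting traces tends to a set $x+A$ with $A\in\mathcal K$, and then $(x+A)\times\{y\}\in\mathcal P$.

\medskip
{\bf Step 2: Matching the paths at the vertices of a large triangle.}

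For $2\le l\le n$, identify the plane $\Pi_l$ spanned by $e_1$ and $e_l$ with $\C$, so that $e_1=1$ and $e_l=i$. Let $S$ consist of the points $0,1,\lambda$ of all these planes, and let $G$ be the countable group generated by $S$. We claim that for every positive integer $m$ there are $x_m\in G$, $t_m\ge m$, $A_m\in\mathcal K$ and an open ball $O_m$ meeting $C$, such that
\begin{equation}\label{eq:match}
\text{for each }z\in S,\text{ some set at distance at most }1/m\text{ from }A_m\text{ occurs at }(x_m+t_mz,y)
\end{equation}
whenever $y\in C\cap O_m$.

Fix a finite $1/m$-net in $\mathcal K$. Given $y\in C$, color each $x\in G$ by a member of the net which is within $1/m$ of a set occurring at $(x,y)$. By Gallai's theorem, \eqref{eq:match} holds for this $y$ with some $x_m\in G$, some integer $t_m\ge m$, and some $A_m$ in the net. There are only countably many such triples $(x_m,t_m,A_m)$. For each of them, the set of $y\in C$ satisfying \eqref{eq:match} is closed, since $\mathcal K$ is compact. By Baire's theorem one of these sets has interior relative to $C$. This proves the claim.

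\medskip
{\bf Step 3: Linearizing the shape.}

Restrict $m$ to a subsequence along which $A_m\to A\in\mathcal K$. Since $A$ is nontrivial, there is a plane $\Pi=\Pi_l$ for which the orthogonal projection $P:\R^n\to\Pi=\C$ makes $E=P(A)$ nontrivial. Apply Lemma \ref{lem:three} to $E$ with
$$(\kappa_1,\kappa_2,\kappa_3)=(1-\lambda,\ \lambda,\ -1),$$
obtaining $\delta$ and $E_1,E_2,E_3\subset\Pi$. Fix $R>1$ such that these three sets lie in $B(0,R)$.

Let $z_1,z_2,z_3$ be the points $0,1,\lambda$ of $\Pi$. The shape is a smooth function near $(z_1,z_2,z_3)$. It is unchanged by reflection in $\Pi$, so its derivative at this triple vanishes in directions orthogonal to $\Pi$. Within $\Pi$ it equals $(c-a)/(b-a)$, with differential $dc-(1-\lambda)\,da-\lambda\,db$. Consequently, as $t\to\infty$,
\begin{equation}\label{eq:taylor}
t\big(\lambda-[x+tz_1+u_1,\ x+tz_2+u_2,\ x+tz_3+u_3]\big)=\sum_{j=1}^3\kappa_jP(u_j)+O(1/t),
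\end{equation}
uniformly for $x\in\R^n$ and $|u_j|\le R$.

Now fix a large $m$, and write $x=x_m$, $t=t_m$ and $O=O_m$. We require that the error in \eqref{eq:taylor} be at most $\delta/2$, that the three closed balls $\overline{B(x+tz_j,R)}$ be disjoint, and that the Hausdorff distance from $A_m$ to $A$ be less than $\delta-1/m$. Let $\mathcal T$ be the product of these balls, and put $\eta=\delta/(2t)$.

Let $y_1,y_2,y_3\in C\cap O$. For each $j$ and all large $k$ there is a path $u_{j,k}:[0,1]\to B(0,R)$ such that the trace of $P\circ u_{j,k}$ is within $\delta$ of $E_j$, and
$$f_k(x+tz_j+u_{j,k})\to y_j\quad\text{uniformly as }k\to\infty.$$
If $E_j=E$, this follows from \eqref{eq:match}. If $E_j$ is a point, constant paths will do, because $f_k\to\R^n\times C$. Define
$$(a_k,b_k,c_k)(s_1,s_2,s_3)=\big(x+tz_j+u_{j,k}(s_j)\big)_{j=1,2,3}.$$
Then (A) holds. If a continuous function $\Psi$ is within $\eta$ of $[a_k,b_k,c_k]$, then by \eqref{eq:taylor} the function $\Phi=t(\lambda-\Psi)$ satisfies the hypothesis of Lemma \ref{lem:three} with $\gamma_j=P\circ u_{j,k}$. Hence $\Phi$ has a zero, which proves (B).
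\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\section{Proof of Theorem \ref{thm:sharp}}

A quasiconformal mapping is differentiable with invertible derivative almost everywhere \cite[Sections 32--34]{Vaisala}. So the remaining task is to find which pairs are attained by the linear map
$$L(x+iy)=K^{1/2}x+iK^{-1/2}y,$$
whose dilatation is $K\ge1$.

We begin with a remark on the definition of $K(\lambda,\mu)$. Given a triangle $(p_j)$ of shape $\lambda$, the triangles $(q_j)$ of shape $\mu$ with the same imaginary parts are found by solving
\begin{equation}\label{eq:solve}
\Im(q_2-q_1)=\Im(p_2-p_1),\qquad\Im\big(\mu(q_2-q_1)\big)=\Im(p_3-p_1).
\end{equation}
Since $\lambda$ and $\mu$ are not real, there is a unique solution $q_2-q_1$, it is non-zero, and it depends continuously on $\mu$. Choosing $(p_j)$ with no horizontal side, we see that $K(\lambda,\mu)<\infty$.

\begin{lemma}\label{lem:linear}
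Let $\lambda,\mu\in\C\setminus\R$. If $K<K(\lambda,\mu)$, then $L$ omits $(\lambda,\mu)$. If $K>K(\lambda,\mu)$, then for $\mu'$ in a neighborhood of $\mu$ there is a quadruple in $\C$, depending continuously on $\mu'$, which has cross-ratio $\lambda$ and whose image under $L$ has cross-ratio $\mu'$.
\end{lemma}

\begin{proof}
After a translation, any quadruple in $\C$ can be written as
\begin{equation}\label{eq:quad}
a=u_1-u_2-u_3,\quad b=-u_1+u_2-u_3,\quad c=-u_1-u_2+u_3,\quad d=u_1+u_2+u_3.
\end{equation}
The four points are distinct exactly when the $u_j^2$ are distinct, and substitution in \eqref{eq:cr} gives
$$[a,b,c,d]=[u_1^2,u_2^2,u_3^2].$$
The image under $L$ has the same form, with $Lu_j$ in place of $u_j$. With $\tau=\log K$, we have
\begin{equation}\label{eq:boost}
(Lu)^2=\cosh\tau\,\Re(u^2)+\sinh\tau\,|u^2|+i\Im(u^2).
\end{equation}

Next, two triangles with the same imaginary parts are $K$-related if and only if each side $z=p_j-p_l$ and the corresponding side $w=q_j-q_l$ satisfy
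\begin{equation}\label{eq:related}
|\Re w-\cosh\tau\,\Re z|\le\sinh\tau\,|z|.
\end{equation}
Indeed, if $h=|\Im z|>0$, write $\Re z=h\sinh\alpha$ and $\Re w=h\sinh\beta$. Then $z^+=he^\alpha$ and $w^+=he^\beta$, and both conditions say that $|\alpha-\beta|\le\tau$. If $z$ is real, both conditions, applied to $\pm z$, say that $K^{-1}\le w/z\le K$. This also shows that \eqref{eq:related} is strict if the triangles are $K_0$-related for some $K_0<K$.

Suppose that $L$ takes a quadruple \eqref{eq:quad} of cross-ratio $\lambda$ to one of cross-ratio $\mu$. By \eqref{eq:boost} and the triangle inequality, the triangles $p_j=u_j^2$ and $q_j=(Lu_j)^2$ satisfy \eqref{eq:related}. Hence $K\ge K(\lambda,\mu)$, which proves the first assertion.

Now let $K>K(\lambda,\mu)$, and choose triangles $(p_j)$ and $(q_j)$ of shapes $\lambda$ and $\mu$, with the same imaginary parts, for which \eqref{eq:related} is strict. We may assume that $p_1=q_1=0$. Keep $(p_j)$ fixed and, using \eqref{eq:solve}, let $(q_j)$ vary continuously so that its shape is $\mu'$. Define real numbers $t_j$ by
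$$\Re q_j=\cosh\tau\,\Re p_j+\sinh\tau\,t_j,$$
and put $X_j=(p_j,t_j)\in\C\times\R$, so that $X_1=0$. Give this space the quadratic form $Q(z,t)=|z|^2-t^2$, with associated bilinear form $(\cdot,\cdot)$. For $\mu'$ near $\mu$, the strict form of \eqref{eq:related} says that $Q(X_j-X_l)>0$ when $j\ne l$.

We look for $Y=(\zeta,t_0)$ with $Q(X_j-Y)=0$ for all $j$. Equivalently, $Q(Y)=0$ and $2(Y,X_j)=Q(X_j)$ for $j=2,3$. The two linear equations define a line $Y_0+sN$, where $Y_0$ has last coordinate zero and $N$ is defined by $(N,W)=\det(X_2,X_3,W)$ for all $W$. We have $Q(N)=(X_2,X_3)^2-Q(X_2)Q(X_3)$. The Gram determinant of $X_2,X_3,Y_0$ equals $-(N,Y_0)^2$, and expanding it gives
$$(N,Y_0)^2-Q(N)Q(Y_0)=\tfrac14\,Q(X_2)\,Q(X_3)\,Q(X_2-X_3)>0.$$
Hence the polynomial $s\mapsto Q(Y_0+sN)$ has a simple real root, whether or not $Q(N)=0$. Thus $Y$ exists and can be chosen continuously for $\mu'$ near $\mu$.

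For $j\ne l$ we have $2(X_j-Y,X_l-Y)=-Q(X_j-X_l)<0$. So the three null vectors $X_j-Y$ are non-zero, and their last coordinates have a common sign $\varepsilon=\pm1$. Choose continuous square roots $u_j$ of $\varepsilon(p_j-\zeta)$. Then $|u_j^2|=\varepsilon(t_j-t_0)$, and by \eqref{eq:boost} the difference $(Lu_j)^2-\varepsilon q_j$ does not depend on $j$. The quadruple \eqref{eq:quad} therefore has cross-ratio $\lambda$, and its image has cross-ratio $\mu'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By Theorem \ref{thm:main}, $f$ is quasiconformal. Let $x$ be a point at which $Df(x)$ exists and is invertible, and suppose that $K=H_f(x)>K(\lambda,\mu)$. The number $K$ is the ratio of the extreme singular values of $Df(x)$. So there is a $2$-plane on which $Df(x)$ agrees with $L$, up to similarities in the domain and in the target. These preserve orientation if $n=2$.

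Place the quadruples of Lemma \ref{lem:linear} in that plane, for $\mu'$ in a small closed disk $\Delta$ centered at $\mu$. Their images under $u\mapsto x+ru$ have cross-ratio $\lambda$, and they lie in $U$ for small $r>0$. Let $\Psi_r(\mu')$ be the cross-ratio obtained after applying $f$. Then $\Psi_r$ is continuous, and $\Psi_r(\mu')\to\mu'$ uniformly on $\Delta$ as $r\to0$. By Brouwer's theorem, $\Psi_r$ takes the value $\mu$ for small $r$, a contradiction. Thus $H_f\le K(\lambda,\mu)$ almost everywhere.

The statement about affine mappings is the first assertion of Lemma \ref{lem:linear}.
\end{proof}

Taking $q_j=p_j$ shows that $K(\lambda,\lambda)=1$. If $\mu=\bar\lambda$, then $q_j=-\bar p_j$ up to a horizontal translation. A side making an angle $\varphi\le\pi/2$ with the horizontal then requires $K\ge\cot^2(\varphi/2)$. The directions of the three sides divide a half-turn into the three angles of the triangle, so the best horizontal direction bisects the largest angle $\theta_{\max}$. Therefore
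$$K(\lambda,\bar\lambda)=\cot^2(\theta_{\max}/4),$$
which equals $7+4\sqrt3$ when $\lambda=e^{i\pi/3}$.

\begin{proof}[Proof of Corollary \ref{cor:sphere}]
Omitting a pair is a M\"obius invariant property, so Theorems \ref{thm:main} and \ref{thm:sharp} apply in M\"obius charts of the sphere. This gives one half of (1). Conversely, a quasiconformal homeomorphism of $\Sph$ is quasim\"obius \cite{VaisalaQM}. The images of the quadruples of cross-ratio $\lambda$ therefore have bounded cross-ratios, and $(\lambda,\mu)$ is omitted for all large $|\mu|$.

If (2) fails, then $f$ omits $(\lambda,\lambda)$ and so is $1$-quasiconformal. It is then a M\"obius transformation (see \cite{Ahlfors} and \cite{GMP}). But M\"obius transformations preserve all cross-ratios, a contradiction.
\end{proof}

\section{A Skew Condition for an Arbitrary Triangle}\label{sec:triangle}

The same two propositions answer Hubbard's question for every non-degenerate triangle. Only one ratio of sides has to be bounded, and only from above.

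\begin{theorem}\label{thm:triangle}
Let $n\ge2$, $\lambda\in\Lambda_n$ and $\sigma\ge|\lambda|$. Let $f:U\to V$ be a homeomorphism between domains in $\R^n$ such that
\begin{equation}\label{eq:skew}
|f(c)-f(a)|\le\sigma|f(b)-f(a)|
\end{equation}
for every closed triangle in $U$ whose vertices satisfy $[a,b,c]=\lambda$. Then $f$ is $K$-quasiconformal, where $K\ge1$ is given by
$$K-\frac1K=\frac{\sigma^2-|\lambda|^2}{\sigma|\Im\lambda|}.$$
This bound is attained by an affine mapping in every dimension.
\end{theorem}

For $\lambda=e^{i\pi/3}$ this is the constant $(\sigma^2-1+\sqrt{\sigma^4+\sigma^2+1})/(\sqrt3\sigma)$ found for the plane in \cite{AHH}.

\begin{proof}
Suppose that $H_f$ is unbounded. Proposition \ref{prop:product} gives maps $f_k\to F\times C$ satisfying \eqref{eq:skew}, with $F$ and $C$ perfect.

If $F$ is proper, Lemma \ref{lem:escape} gives $a,b\in F$ and $c\notin F$ with $[a,b,c]=\lambda$. Choose $a_k\to a$ and $b_k\to b$ with bounded images under $f_k$, and then $c_k\to c$ with $[a_k,b_k,c_k]=\lambda$. Since $f_k(c_k)\to\infty$, this contradicts \eqref{eq:skew}.

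If $F=\R^n$, apply Proposition \ref{prop:triangles} with $y_1=y_2\ne y_3$, which is possible because $C$ is perfect. It gives triangles of shape $\lambda$ whose vertices have images tending to $(y_1,y_1,y_3)$. This again contradicts \eqref{eq:skew}. Hence $f$ is quasiconformal.

Condition \eqref{eq:skew} passes to the derivative of $f$ wherever it exists, so it remains to consider invertible linear maps. Recall that the affine map between plane triangles whose shapes $\lambda$ and $\lambda'$ lie in the same half-plane has dilatation $e^{d(\lambda,\lambda')}$, where $d$ is the hyperbolic distance of that half-plane. Thus, under a plane linear map of dilatation $K'$, which we may take to preserve orientation, the images of the triangles of shape $\lambda$ have exactly the shapes on the hyperbolic circle of radius $\log K'$ about $\lambda$. This circle lies in $\{|z|\le\sigma\}$ if and only if $\log K'$ is at most the distance from $\lambda$ to the geodesic $|z|=\sigma$. The hyperbolic sine of that distance is $(\sigma^2-|\lambda|^2)/(2\sigma|\Im\lambda|)$, so the condition is $K'\le K$.

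Finally, the dilatation of a linear map of $\R^n$ is the largest dilatation of its restrictions to $2$-planes. Such a map therefore satisfies \eqref{eq:skew} exactly when its dilatation is at most $K$.
\end{proof}

\section{Acknowledgments}

Several ideas used here come from earlier work. Pulling back a segment to obtain a curve with small image, and then finding an exact triangle by a crossing argument, is the central device of \cite{AHH}. That paper also obtains its sharp constant by linearization. Limits of graphs have been used in quasiconformal theory by Aseev \cite{Aseev21}, \cite{Aseev23}. The category argument in Lemma \ref{lem:zoom} is that of Fort's theorem on semicontinuous set-valued maps \cite{Fort}. The touching ball in Lemma \ref{lem:escape} is familiar from the study of triangles inscribed in Jordan curves \cite{Nielsen}. Lemma \ref{lem:three} is related to the theorem that the sum of two plane continua has interior points unless they lie on parallel lines \cite{BJJ}; what we needed in addition was a value that is attained uniformly over all nearby paths.

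\end{document}
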